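# A short proof of convergence for explicit resource management

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper gives a short proof of Guiraud's theorem that a left-linear term rewriting system terminates, or is confluent, exactly when its associated 3-polygraph does. Termination follows from one multiset of terms and two integers attached to each circuit. Confluence follows from a description of the irreducible circuits, with no critical pair to compute.

## Outline

A term rewriting system permutes, duplicates and erases subterms implicitly. Following [Burroni 1993], one can make these operations explicit and obtain a rewriting system on circuits, called a 3-polygraph. It was conjectured in [Lafont 2003], and proved in [Guiraud 2006], that this turns left-linear convergent systems into convergent 3-polygraphs.

That proof builds a class of reduction orders and applies it three times, twice with values in multisets. It refers to the thesis [Guiraud 2004] for most of the inequalities, for the simulation of term reductions, and for local confluence, where there are infinitely many critical pairs. Even for the twelve rules that do not involve the signature, the critical pair analysis has 68 cases [Acclavio 2016]. The proof below uses none of these results and contains all its computations.

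Section 1 fixes notations. Section 2 defines the translation and derives Theorem 4.6, Proposition 4.11 and Theorem 4.12 of [Guiraud 2006] from two propositions, one on termination and one on normal forms.

Section 3 proves the first proposition. It has two new ingredients. The terms that reach an output or an eraser form a multiset, which decreases under every translated rule. Every other rule but one is then handled by this multiset or by a single integer weight. The idea of weighting nodes by labels that flow down and up the wires is Guiraud's. So are the two labels used in the weight and, in essence, the count used for the last rule. A related transfer of termination, from terms to term graphs, is in [Hoffmann Plump 1991].

Section 4 proves the second proposition. It extends to an arbitrary signature the method of canonical forms built from stairs, due to [Lafont 1995, 2003].

## 1. Terms and circuits

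Let $\Sigma$ be an algebraic signature, that is, a set of operators $\varphi:n\to1$ with $n\ge0$. We write $\mathbb T\Sigma(m,n)$ for the set of lists of $n$ terms in the variables $x_1,\dots,x_m$. With substitution as composition, these lists form $\mathbb T\Sigma$, the free cartesian category generated by $\Sigma$ [Lawvere 1963].

A *term rewriting system* $(\Sigma,R)$ is a set of rules $\lambda\to\rho$, where $\lambda$ is not a variable and contains every variable of $\rho$. As in [Guiraud 2006, Remark 4.10], the variables of each rule are named $x_1,\dots,x_k$ in order of first occurrence in $\lambda$. The rule is *left-linear* if each of them occurs only once in $\lambda$. A list of terms is reduced one component at a time, and $\twoheadrightarrow$ denotes a possibly empty sequence of steps. A system is *convergent* if it terminates and is confluent. Neither $\Sigma$ nor $R$ needs to be finite.

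The signature $\Sigma^c$ consists of $\Sigma$, a crossing $\tau:2\to2$, a duplicator $\delta:1\to2$ and an eraser $\varepsilon:1\to0$. A *circuit* is an arrow of the free product category $\langle\Sigma^c\rangle$, a product category being a strict monoidal category with $(\mathbb N,+)$ as monoid of objects. We write $f;g$ for $f$ placed above $g$, $f\otimes g$ for $f$ placed to the left of $g$, and $n$ for the identity on $n$ wires.

Every circuit is a composite of *slices* $i\otimes g\otimes j$, where $g$ is an operator. This decomposition is unique up to exchanging consecutive slices whose operators lie side by side. Hence one can speak of the *nodes* and *wires* of a circuit.

A *3-polygraph* on $\Sigma^c$ is a set of rules $L\to L'$ between circuits with the same numbers of inputs and of outputs. Such a rule generates the steps

$$g;(i\otimes L\otimes j);h\ \longrightarrow\ g;(i\otimes L'\otimes j);h,$$

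and the displayed occurrence of $L$ is the *redex*.

Each wire of a circuit $f:m\to n$ *carries* a term. The inputs carry $x_1,\dots,x_m$. A node $\varphi\in\Sigma$ sends $(t_1,\dots,t_k)$ to $\varphi(t_1,\dots,t_k)$, a crossing sends $(t,t')$ to $(t',t)$, and a duplicator sends $t$ to $(t,t)$. The list carried by the outputs is written $\pi(f)$. This defines a functor of product categories $\pi:\langle\Sigma^c\rangle\to\mathbb T\Sigma$.

An *exit* of a circuit is a wire that is an output of the circuit or the input of an eraser.

**Lemma 1.1.** *The term carried by any wire is a subterm of the term carried by some exit.*

*Proof.* If a term enters a node other than an eraser, it is a subterm of the term on some output of that node. Follow such outputs downwards until an exit is reached. ◇

## 2. From term rewriting to 3-polygraphs

We need three families of circuits, defined from $\tau_{1,0}=\tau_{0,1}=1$ and $\delta_0=0$ by

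$$
\begin{aligned}
\tau_{1,n+1}&=(\tau\otimes n);(1\otimes\tau_{1,n}),\\
\tau_{n+1,1}&=(n\otimes\tau);(\tau_{n,1}\otimes1),\\
\delta_{n+1}&=(\delta_n\otimes\delta);(n\otimes\tau_{n,1}\otimes1).
\end{aligned}
$$

Thus $\tau_{1,n}$ moves one wire rightwards across $n$ wires, $\tau_{n,1}$ moves one wire leftwards across $n$ wires, and $\delta_n$ duplicates a list of $n$ wires.

The set $R_{\Delta\Sigma}$ of *resource management rules* contains, first, Lafont's twelve rules. They are given as pictures in [Guiraud 2006]. The formulas below are those of [Acclavio 2016, Definition 7], turned through a half-turn.

$$
\begin{array}{rrcl}
(1)&\delta;(\varepsilon\otimes1)&\to&1\\
(2)&\delta;(1\otimes\varepsilon)&\to&1\\
(3)&\tau;(\varepsilon\otimes1)&\to&1\otimes\varepsilon\\
(4)&\tau;(1\otimes\varepsilon)&\to&\varepsilon\otimes1\\
(5)&\delta;\tau&\to&\delta\\
(6)&\tau;\tau&\to&2\\
(7)&\delta;(1\otimes\delta)&\to&\delta;(\delta\otimes1)\\
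(8)&\tau;(1\otimes\delta)&\to&(\delta\otimes1);(1\otimes\tau);(\tau\otimes1)\\
(9)&\delta;(\delta\otimes1);(1\otimes\tau)&\to&\delta;(\delta\otimes1)\\
(10)&\tau;(\delta\otimes1);(1\otimes\tau)&\to&(1\otimes\delta);(\tau\otimes1)\\
(11)&(1\otimes\delta);(\tau\otimes1);(1\otimes\tau)&\to&\tau;(\delta\otimes1)\\
(12)&(1\otimes\tau);(\tau\otimes1);(1\otimes\tau)&\to&(\tau\otimes1);(1\otimes\tau);(\tau\otimes1)
\end{array}
$$

It also contains four rules for each $\varphi:n\to1$ in $\Sigma$:

$$
\begin{array}{rrcl}
(13)&\varphi;\varepsilon&\to&\varepsilon^{\otimes n}\\
(14)&\varphi;\delta&\to&\delta_n;(\varphi\otimes\varphi)\\
(15)&(\varphi\otimes1);\tau&\to&\tau_{n,1};(1\otimes\varphi)\\
(16)&(1\otimes\varphi);\tau&\to&\tau_{1,n};(\varphi\otimes1)
\end{array}
$$

The two sides of each rule have the same image under $\pi$. Hence an $R_{\Delta\Sigma}$-step changes no term carried outside its redex or on the boundary of its redex. In particular it preserves $\pi$.

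**Definition 2.1.** For $p,q\ge0$, the *plain stairs* and the *copying stairs* on $p+1+q$ inputs are, respectively,

$$p\otimes\tau_{1,q}\qquad\text{and}\qquad(p\otimes\delta\otimes q);((p+1)\otimes\tau_{1,q}).$$

Input number $p+1$ is their *start*. Plain stairs move the start to the far right. Copying stairs keep all inputs in order and add a copy of the start at the far right.

**Definition 2.2.** Let $u\in\mathbb T\Sigma(m,n)$. Let $y=(y_1,\dots,y_k)$ list the occurrences of variables in $u$ from left to right. Let $z$ list the distinct variables of $y$ by increasing index. The *translation* of $u$ is

$$\Phi(u)=K(u);W(y);F(u),$$

with the following factors.

- $K(u)=e_1\otimes\dots\otimes e_m$, where $e_i$ is $1$ if $x_i$ occurs in $u$ and is $\varepsilon$ otherwise.
- $W(y)=0$ if $k=0$. Otherwise $W(y)=S;(W(y_1,\dots,y_{k-1})\otimes1)$, where $S$ is the stairs with inputs $z$ and start $y_k$. These stairs are copying if $y_k$ occurs among $y_1,\dots,y_{k-1}$, and plain if not.
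- $F(u)$ is the *forest* of $u$, given by $F(x_i)=1$, $F(\varphi(t_1,\dots,t_r))=F(t_1,\dots,t_r);\varphi$ and $F(t_1,\dots,t_r)=F(t_1)\otimes\dots\otimes F(t_r)$.

A rule $\alpha:\lambda\to\rho$ with $k$ variables is translated into $\Phi(\alpha):\Phi(\lambda)\to\Phi(\rho)$, both terms being seen in $\mathbb T\Sigma(k,1)$. The *3-polygraph associated with* $(\Sigma,R)$ is $(\Sigma^c,R^c)$, where $R^c=R_{\Delta\Sigma}\cup\Phi(R)$.

The three factors send $(x_1,\dots,x_m)$ to $z$, then to $y$, then to $u$. Hence $\pi(\Phi(u))=u$. For example, the term $\mu(x_3,\mu(x_1,x_3))$ in $\mathbb T\Sigma(3,1)$ has

$$K=1\otimes\varepsilon\otimes1,\qquad W=(1\otimes\delta);(\tau\otimes1),\qquad F=(1\otimes\mu);\mu.$$

The next lemma describes the effect of a translated rule on the terms that a circuit carries.

**Lemma 2.3.** *Consider a step by the translation of $\alpha:\lambda\to\rho$, from $f=g;(i\otimes\Phi(\lambda)\otimes j);h$ to $f'=g;(i\otimes\Phi(\rho)\otimes j);h$. Let $\sigma$ be the substitution sending $x_1,\dots,x_k$ to the terms that enter the redex. If an exit of $h$ carries $t$ in $f$ and $t'$ in $f'$, then $t\twoheadrightarrow_\alpha t'$. For at least one exit of $h$, this reduction is non-empty and $\lambda\sigma$ is a subterm of $t$.*

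*Proof.* Let $t_0$ be the term carried by this exit in the circuit $h$ taken alone. Then $t$ and $t'$ are instances of $t_0$. The two substitutions differ only at $x_{i+1}$, which becomes $\lambda\sigma$ in $t$ and $\rho\sigma$ in $t'$. So $t$ reduces to $t'$, with one step for each occurrence of $x_{i+1}$ in $t_0$. By Lemma 1.1 applied to $h$, there is such an occurrence for some exit. ◇

The following two propositions are proved in Sections 3 and 4. Those proofs use only what precedes this point.

**Proposition 2.4.** *If $(\Sigma,R)$ terminates, then $(\Sigma^c,R^c)$ terminates. Left-linearity is not required.*

**Proposition 2.5.** *If a circuit $f$ is irreducible for $R_{\Delta\Sigma}$, then $f=\Phi(\pi(f))$.*

**Theorem 2.6.** *For every algebraic signature $\Sigma$, the 3-polygraph $(\Sigma^c,R_{\Delta\Sigma})$ is convergent, and the normal form of $f$ is $\Phi(\pi(f))$. Moreover, $\pi$ induces an isomorphism from $\langle\Sigma^c\rangle/R_{\Delta\Sigma}$ to the free cartesian category $\mathbb T\Sigma$.*

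*Proof.* Termination is Proposition 2.4 with $R$ empty. So every circuit $f$ reduces to an irreducible one. Since reduction preserves $\pi$, Proposition 2.5 identifies it as $\Phi(\pi(f))$. Thus any two circuits with the same image under $\pi$ have a common reduct. This gives confluence and the injectivity of the induced functor. Surjectivity follows from $\pi(\Phi(u))=u$. ◇

In [Guiraud 2006], $\Phi(u)$ is defined as the normal form of any circuit representing $u$. Theorem 2.6 shows that Definition 2.2 gives the same translation.

**Remark 2.7.** In the same paper, the free cartesian category is presented by Burroni's equations $E_{\Delta\Sigma}$. They generate the same congruence as $R_{\Delta\Sigma}$. Indeed, they hold in $\mathbb T\Sigma$, so they follow from the rules by Theorem 2.6. Conversely, they include (5), (6), (7), (12), (13), (14) and one equation from each of the groups $\{1,2\}$, $\{3,4\}$, $\{8,10,11\}$, $\{15,16\}$. Within each of the last three groups, the equations are equivalent by composing with crossings and using (6). Then (1) and (2) are equivalent by (3) and (5), and (9) follows from (5) and (7).

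**Lemma 2.8.** *Let $(\Sigma,R)$ be a term rewriting system.*

1. *If $f\twoheadrightarrow_{R^c}f'$, then $\pi(f)\twoheadrightarrow_R\pi(f')$.*
2. *If $\alpha$ is left-linear and $u\to_\alpha v$ in $\mathbb T\Sigma(m,n)$, then there is a circuit $f$ with $\Phi(u)\to_{\Phi(\alpha)}f\twoheadrightarrow_{R_{\Delta\Sigma}}\Phi(v)$.*

*Proof.* Point 1 holds because $R_{\Delta\Sigma}$-steps preserve $\pi$, while Lemma 2.3 covers the other steps.

For point 2, write $\alpha:\lambda\to\rho$, so that the step replaces a subterm $\lambda\sigma$ of $u$ by $\rho\sigma$. Let $c$ be the list $u$ with this subterm replaced by a variable, and suppose that $c$ has $i$ occurrences of variables to the left of it and $j$ to the right. The occurrences of variables in $\lambda$ are exactly $x_1,\dots,x_k$, in this order. Therefore $\Phi(\lambda)=F(\lambda)$ and

$$F(u)=\big(i\otimes F(x_1\sigma,\dots,x_k\sigma)\otimes j\big);\big(i\otimes F(\lambda)\otimes j\big);F(c).$$

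So $\Phi(u)$ contains a redex of $\Phi(\alpha)$ whose inputs carry $x_1\sigma,\dots,x_k\sigma$. Contracting it gives a circuit $f$ in which input $i+1$ of $F(c)$ carries $\rho\sigma$, the other inputs of $F(c)$ being unaffected. Hence $\pi(f)=v$, and $f$ reduces to $\Phi(v)$ by Theorem 2.6. ◇

**Theorem 2.9.** *Let $(\Sigma,R)$ be left-linear. Then $(\Sigma,R)$ terminates if and only if $(\Sigma^c,R^c)$ terminates, and $(\Sigma,R)$ is confluent if and only if $(\Sigma^c,R^c)$ is confluent. In particular, $\Phi$ turns left-linear convergent systems into convergent 3-polygraphs.*

*Proof.* Reduction creates no variable, so all the reducts of a term lie in a single set $\mathbb T\Sigma(m,1)$. By Lemma 2.8(2), an infinite reduction of terms gives an infinite reduction of circuits. The converse implication for termination is Proposition 2.4.

Suppose that $R$ is confluent and that $f$ reduces to $g$ and to $h$. By Lemma 2.8(1), applied with confluence in each component, $\pi(g)$ and $\pi(h)$ have a common reduct $v$. Theorem 2.6 and Lemma 2.8(2) give $g\twoheadrightarrow\Phi(\pi(g))\twoheadrightarrow\Phi(v)$, and likewise $h\twoheadrightarrow\Phi(v)$.

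Suppose that $R^c$ is confluent and that a term $u$ reduces to $v$ and to $w$. By Lemma 2.8(2), $\Phi(u)$ reduces to $\Phi(v)$ and to $\Phi(w)$, so these have a common reduct $f$. By Lemma 2.8(1), $\pi(f)$ is a common reduct of $v$ and $w$. ◇

## 3. Termination

Throughout this section, $(\Sigma,R)$ terminates. We attach to each circuit $f$ a multiset $T(f)$ and two natural numbers $M(f)$ and $N(f)$, and show that every step lowers this triple lexicographically.

### 3.1. The terms on the exits

Write $t\succ t'$ if $t'$ is obtained from $t$ by a non-empty sequence of moves, each of which is an $R$-step or a passage to a proper subterm. This relation terminates. Indeed, an infinite sequence of moves contains infinitely many $R$-steps, since passing to a proper subterm lowers the size. Performing these steps inside the initial term, without discarding any context, would give an infinite $R$-reduction.

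A finite multiset of terms *decreases* when one or more of its elements are removed and finitely many terms are added, each smaller for $\succ$ than some removed element. As $\succ$ terminates, no multiset can decrease forever [Dershowitz Manna 1979].

Let $T(f)$ be the multiset of the terms carried by the exits of $f$.

**Lemma 3.1.** *Steps by (1), (2), (13) and $\Phi(R)$ make $T$ decrease. All other steps preserve $T$.*

*Proof.* For a rule of $R_{\Delta\Sigma}$, only the erasers inside the redex matter. Rules (1) and (2) remove one term from $T$. Rule (13) replaces $\varphi(t_1,\dots,t_n)$ by $t_1,\dots,t_n$. In (3) and (4), the eraser receives the same term on both sides. The other rules contain no eraser.

For a rule of $\Phi(R)$, use the notations of Lemma 2.3. The erasers of $g$ keep their terms. The terms on the exits of $h$ are kept or replaced by reducts, and at least one term $t$ containing $\lambda\sigma$ is properly reduced. The circuit $\Phi(\lambda)$ has no eraser. The erasers of $\Phi(\rho)$ sit on its inputs, so each of them adds a term $x_l\sigma$. This is a proper subterm of $\lambda\sigma$, and so $t\succ x_l\sigma$. ◇

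### 3.2. The weight

The *size* of a wire is the number of symbols, variables included, in the term it carries. The *load* of a wire is computed from the bottom up:

- an exit has load $1$;
- each input of a node $\varphi\in\Sigma$ has the load of its output;
- a crossing with output loads $(a,b)$ has input loads $(b,a)$;
- a duplicator with output loads $(a,b)$ has input load $a+b+1$.

Sizes and loads are positive integers. The *weight* of a crossing or a duplicator is

$$(\text{size of its left output})\times(\text{size of its right output})\times(\text{load of its right output}).$$

Let $M(f)$ be the sum of the weights of all crossings and duplicators of $f$.

**Lemma 3.2.** *Steps by (3)–(11) and (14)–(16) lower $M$. Steps by (12) preserve $M$.*

*Proof.* Let $a,b,c$ be the loads of the outputs of the redex, from left to right. In (3)–(12), let $p,q,r$ be the sizes of its inputs, from left to right. In (14)–(16), let $p_1,\dots,p_n$ be the sizes of the inputs of $\varphi$, let $P$ be their sum, and let $q$ be the size of the remaining input, if there is one.

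The table gives the loads of the inputs, which are the same for both sides of each rule, and the weight of each side. In rows (3)–(12), the nodes are listed from top to bottom.

| Rule | Input loads | Left side | Right side |
|---|---|---|---|
| (3) | $a,\ 1$ | $pqa$ | $0$ |
| (4) | $1,\ a$ | $pq$ | $0$ |
| (5) | $a+b+1$ | $p^2a+p^2b$ | $p^2b$ |
| (6) | $a,\ b$ | $pqa+pqb$ | $0$ |
| (7) | $a+b+c+2$ | $p^2(b+c+1)+p^2c$ | $p^2c+p^2b$ |
| (8) | $b+c+1,\ a$ | $pq(b+c+1)+p^2c$ | $p^2c+pqc+pqb$ |
| (9) | $a+b+c+2$ | $p^2b+p^2c+p^2c$ | $p^2c+p^2b$ |
| (10) | $b,\ a+c+1$ | $pqb+q^2c+pqc$ | $q^2c+pqb$ |
| (11) | $c,\ a+b+1$ | $q^2b+pqc+pqc$ | $pqc+q^2b$ |
| (12) | $c,\ b,\ a$ | $qrb+prc+pqc$ | $pqc+prc+qrb$ |
| (14) | all $a+b+1$ | $(P+1)^2\,b$ | $\sum_{i\le j}p_ip_j\,b$ |
| (15) | $b,\dots,b,\ a$ | $(P+1)\,qb$ | $Pqb$ |
| (16) | $b,\ a,\dots,a$ | $(P+1)\,qb$ | $Pqb$ |

For row (14), note that $\delta_n$ has one duplicator for each input $i$. It has one crossing for each pair $i<j$, where the second copy of input $i$ passes to the right of the first copy of input $j$. Every right output is thus a second copy and has load $b$. Moreover $\sum_{i\le j}p_ip_j\le P^2$. In rows (15) and (16), the right side has $n$ crossings, of weights $p_iqb$. These three rows remain valid when $n=0$.

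The left side is strictly heavier in every row except (12), where the two sides are equal. The step preserves the sizes on the outputs of the redex and the loads on its inputs. Since sizes are computed downwards and loads upwards, every node outside the redex keeps its weight. ◇

### 3.3. The remaining rule

Give each wire a *height*. The inputs of the circuit, and the outputs of all nodes other than crossings, have height $0$. A crossing sends heights $(a,b)$ to $(b,a+1)$. Let $N(f)$ be the sum of the heights of the right inputs of the crossings of $f$.

**Lemma 3.3.** *Steps by (12) lower $N$.*

*Proof.* Both sides of the rule send heights $(a,b,c)$ to $(c,b+1,a+2)$, so nothing changes outside the redex. The right inputs of the three crossings have heights $c,\ c,\ b+1$ on the left side, and $b,\ c,\ c$ on the right side. ◇

*Proof of Proposition 2.4.* By Lemmas 3.1, 3.2 and 3.3, every step makes $T$ decrease, or preserves $T$ and lowers $M$, or preserves both and lowers $N$. A lexicographic product of three terminating relations terminates. ◇

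## 4. Normal forms

In this section, *irreducible* refers to $R_{\Delta\Sigma}$. If a composite or a product of circuits is irreducible, so is each of its factors.

**Lemma 4.1.** *Every irreducible circuit can be written $f_0;f_1;f_2$, where $f_0$ contains only erasers, $f_1$ only crossings and duplicators, and $f_2$ only operators of $\Sigma$.*

*Proof.* Give level $0$ to $\varepsilon$, level $1$ to $\tau$ and $\delta$, and level $2$ to the operators of $\Sigma$. Write the circuit as a composite of slices. Suppose that a slice with operator $g$ is immediately followed by one whose operator $h$ has a lower level.

If an output of $g$ were an input of $h$, these nodes would form the left side of one of (1)–(4) or (13)–(16). So the outputs of $g$ and the inputs of $h$ are disjoint intervals of wires. Both intervals are non-empty, since $g\ne\varepsilon$ and $h\notin\Sigma$. One therefore lies to the left of the other, and the two slices can be exchanged. Repeating this sorts the slices by level. ◇

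Call a circuit a *wiring* if it contains only crossings and duplicators.

**Lemma 4.2.** *Every irreducible wiring $w$ with at least one output can be written $S;(w'\otimes1)$, where $S$ is plain or copying stairs and $w'$ is a wiring.*

*Proof.* We use induction on the number of nodes. If $w$ is an identity, take for $S$ the plain stairs with no crossing. Otherwise, apply the induction hypothesis to what lies below the first slice, so that

$$w=(i\otimes g\otimes j);S;(w'\otimes1),\qquad g\in\{\delta,\tau\}.$$

The two outputs of $g$ are adjacent inputs of $S$. There are four cases.

- **Both lie to the left of the start.** Then $g$ lies to the left of all the nodes of $S$. It slides below them and becomes part of $w'$, leaving stairs of the same kind above it.
- **The right one is the start.** If $S$ were copying, $w$ would contain $g;(1\otimes\delta)$, the left side of (7) or (8). So $S$ is plain. Then $(i\otimes g\otimes j);S$ is again stairs, plain if $g=\tau$ and copying if $g=\delta$.
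- **The left one is the start.** If $S$ is plain, $w$ contains $g;\tau$, the left side of (5) or (6). If $S$ is copying, $w$ contains $g;(\delta\otimes1);(1\otimes\tau)$, the left side of (9) or (10). So this case does not occur.
- **Both lie to the right of the start.** The wire that $S$ moves to the right crosses these two outputs consecutively, and the earlier nodes of $S$ lie to the left of $g$. Sliding $g$ below those nodes exhibits $(1\otimes g);(\tau\otimes1);(1\otimes\tau)$, the left side of (11) or (12). So this case does not occur either. ◇

**Lemma 4.3.** *Let $w$ be an irreducible wiring that sends a list $z$ of distinct variables, in increasing order, to $y=(y_1,\dots,y_k)$. Then $y$ and $z$ contain the same variables, and $w=W(y)$.*

*Proof.* The first claim follows from Lemma 1.1, because $w$ has no eraser. For the second, we use induction on $k$. A wiring with no output has no node, so $w=0$ when $k=0$.

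For $k\ge1$, write $w=S;(w'\otimes1)$ by Lemma 4.2. The start of $S$ carries $y_k$. The irreducible wiring $w'$ receives $z$ if $S$ is copying, and $z$ with $y_k$ removed if $S$ is plain. It produces $(y_1,\dots,y_{k-1})$. By the first claim applied to $w'$, the stairs are copying exactly when $y_k$ occurs in that list. So $S$ is the stairs prescribed by Definition 2.2, and $w'=W(y_1,\dots,y_{k-1})$ by induction. ◇

*Proof of Proposition 2.5.* Let $f:m\to n$ be irreducible, let $u=\pi(f)$, and write $f=f_0;f_1;f_2$ as in Lemma 4.1.

The circuit $f_0$ is a product of copies of $1$ and $\varepsilon$, so it sends $(x_1,\dots,x_m)$ to a sublist $z$. By Lemma 4.3, $f_1$ sends $z$ to a list $y$ containing the same variables, and $f_1=W(y)$.

Identities are forests, and a forest followed by a slice with an operator of $\Sigma$ is again a forest. Hence $f_2=F(v)$ for some list of terms $v$. The list $u$ is then obtained from $v$ by replacing its successive occurrences of variables by $y_1,y_2,\dots$. So $y$ lists the occurrences of variables in $u$. Also $f_2=F(u)$, because $F$ ignores the names of variables.

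Finally, the inputs kept by $f_0$ are exactly the variables occurring in $u$, so $f_0=K(u)$. Thus $f=\Phi(u)$. ◇

## Comments and future directions

Left-linearity is used only in Lemma 2.8(2), to find the left side of a rule inside a forest. Finiteness is not used at all, because Lemma 3.1 compares the terms themselves rather than the lengths of their reductions.

The paper [Guiraud 2006] also contains a general construction of reduction orders and a separate application of it, the termination of Lafont's presentation $\mathrm L(\mathbb Z_2)$ of $\mathbb Z/2\mathbb Z$-vector spaces. Neither is needed or reproved here. Lemma 3.1 does not apply to that presentation, since the corresponding term rewriting system contains a commutativity rule and does not terminate. It would be interesting to know whether integer weights like those of Section 3.2 can treat it.

## References

M. Acclavio, *A constructive proof of coherence for symmetric monoidal categories using rewriting*. arXiv:1606.01722, 2016.

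A. Burroni, *Higher-dimensional word problems with applications to equational logic*. Theoretical Computer Science 115(1), 43–62, 1993.

N. Dershowitz and Z. Manna, *Proving termination with multiset orderings*. Communications of the ACM 22(8), 465–476, 1979.

Y. Guiraud, *Présentations d'opérades et systèmes de réécriture*. Doctoral thesis, Montpellier, 2004.

Y. Guiraud, *Termination orders for 3-dimensional rewriting*. arXiv:math/0612083, 2006.

B. Hoffmann and D. Plump, *Implementing term rewriting by jungle evaluation*. RAIRO Informatique théorique et applications 25(5), 445–472, 1991.

Y. Lafont, *Equational reasoning with 2-dimensional diagrams*. Lecture Notes in Computer Science 909, 170–195, 1995.

Y. Lafont, *Towards an algebraic theory of Boolean circuits*. Journal of Pure and Applied Algebra 184, 257–310, 2003.

F. W. Lawvere, *Functorial semantics of algebraic theories*. Doctoral thesis, Columbia University, 1963.
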